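\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Rp}{\mathbb R^{n+1}_+}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mp}{\mathcal M_{p/2}}

\begin{document}

\title{\bf\Large Maximal Function and Atomic Characterizations of\\
Matrix-Weighted Hardy Spaces via One Covering Lemma
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B30; Secondary 42B25, 42B35, 46E40.\endgraf
{\it Key words and phrases.} Hardy space, matrix weight, maximal function,
atom, Vitali covering, Calder\'on reproducing formula.}}
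\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad
Let $W$ be an $A_{p,\infty}$-matrix weight. We give a short proof of the
theorems of Bu, Chen, Yang, and Yuan which characterize the Hardy space
$H^p_W$ by maximal functions, for $p\in(0,\infty)$, and by atoms, for
$p\in(0,1]$. Both follow from one covering lemma, which cuts the upper
half-space into regions lying between two Lipschitz graphs. Summing over
the regions bounds the Peetre maximal function, and integrating
Calder\'on's reproducing formula over one region gives a bounded atom.
The proof uses no Calder\'on--Zygmund or Whitney decomposition, density
argument, convex body, or weighted maximal theorem. It also covers a
larger range of parameters than the original one.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

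Matrix $A_p$ weights were introduced by Treil and Volberg \cite{TV} for
$p=2$, and by Nazarov and Treil \cite{NT} and Volberg \cite{V} for
$p\in(1,\infty)$, in connection with the Hilbert transform of
vector-valued functions. Volberg also introduced the larger class
$A_{p,\infty}$, the counterpart of the scalar class $A_\infty$, which was
later studied in detail by Bu, Hyt\"onen, Yang, and Yuan \cite{BHYY}.
Besov and Triebel--Lizorkin spaces with matrix weights were developed by
Frazier and Roudenko \cite{FR04,FR21}; for tent spaces, see Bai, Guo, and
Xu \cite{BGX}.

For the classical Hardy spaces, the equivalence of the various maximal
functions is due to Fefferman and Stein \cite{FS}, and the atomic
decomposition to Coifman \cite{Co} and Latter \cite{La}. Scalar weights
are treated in \cite{GC,ST}. Bu, Chen, Yang, and Yuan \cite{BCYY}
introduced the matrix-weighted spaces $H^p_W$ and characterized them by
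maximal functions when $W\in A_{p,\infty}$ \cite[Theorem 2.10]{BCYY} and
by atoms when $W\in A_p$ \cite[Theorem 3.5]{BCYY}. Their proof of the
first result passes through a second family of maximal functions,
including an infimum maximal function, and through a vector-valued
inequality from \cite{BHYY}. The second rests on a Calder\'on--Zygmund
decomposition of distributions, a density theorem, and a separate study of
the convergence of the good parts. Chen, Yang, Yuan, and Zeng \cite{CYYZ}
extended both results to variable exponents, and the atomic decomposition
to $A_{p,\infty}$. They use convex body valued maximal functions and
their reducing operators, a refined Whitney decomposition, and two
density results.

In this article, we prove both characterizations for every
$W\in A_{p,\infty}$ directly from the definitions. Apart from elementary
facts on distributions, the tools are the existence of reducing operators,
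the Vitali covering lemma, and the unweighted Hardy--Littlewood maximal
theorem.

The simplification comes from Lemma \ref{cover}. We view a point $(y,t)$
of the upper half-space as a cube, select a family of cubes by Vitali's
lemma, order the family, and assign each point to the \emph{last} selected
cube containing it. This rule has two consequences. On the set assigned
to a cube $Q$, the function under study is bounded in the norm given by
the reducing operator of $Q$. Moreover, that set lies between two Lipschitz
graphs, however the selected cubes overlap. The first fact yields the
weighted estimate for the Peetre maximal function. The two together yield
$L^\infty$ atoms, with no correction terms.

Several ingredients are known. The absorption and damping arguments in
Subsection \ref{s-max} are those of Fefferman and Stein; see
\cite[Chapter III, \S1]{St}. The packing estimate in Lemma
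\ref{weight}(iii) is Volberg's \cite[Lemma 3.1]{V}, and the logarithmic
estimates before it are in \cite[Section 3]{BHYY}. We reprove all of
these. Lemma \ref{cover} is a matrix-weighted form of the atomic
decomposition of tent spaces of Coifman, Meyer, and Stein \cite{CMS}, and
a stopping time was already used in \cite{CYYZ} to reach $A_{p,\infty}$.
The idea of obtaining bounded atoms by telescoping a reproducing formula
is Calder\'on's \cite{Ca}. The versions closest to ours are those of Song
and Yan \cite{SY} and of Dekel, Kerkyacharian, Kyriazis, and Petrushev
\cite{DKKP}; the latter also separate overlapping regions by ordering
balls by size. What we add is the selection rule just described and its
use for both theorems.

The article is organized as follows.

In Section \ref{s2}, we state the maximal function characterization
(Theorem \ref{main1}), prove the covering lemma, and deduce the theorem
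from it. The maximal functions defined by reducing operators are treated
in Remark \ref{rA}.

In Section \ref{s3}, we prove the atomic characterization (Theorem
\ref{main2}). We do not revisit the applications in
\cite[Sections 4 and 5]{BCYY} or the variable exponents of \cite{CYYZ}.

We close with the notation. Let $\mathbb Z_+:=\{0,1,\dots\}$,
$\Rp:=\Rn\times(0,\infty)$, and $\phi_t:=t^{-n}\phi(\cdot/t)$. We write
$|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm,
and $\|\cdot\|$ for the operator norm of a matrix. A \emph{cube} is a set
$Q(y,t):=\{z\in\Rn:|z-y|_\infty<t\}$. For $Q=Q(c_Q,r_Q)$ and $\lambda>0$,
let $\lambda Q:=Q(c_Q,\lambda r_Q)$, and let $\fint_Q$ be the average over
$Q$. For measurable $G\ge0$, put
$$
\langle G\rangle_Q:=\Big(\fint_QG^{p/2}\Big)^{2/p},\qquad
\Mp G(x):=\sup_{\overline Q\ni x}\langle G\rangle_Q .
$$
The Hardy--Littlewood theorem on $L^2$ gives
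$\|\Mp G\|_{L^p}\lesssim\|G\|_{L^p}$. The constants in $\lesssim$ and
$\sim$ may depend on $W$ and on the fixed parameters, but not on cubes or
on the distribution $\vec f$.

\section{Maximal Function Characterizations of $H^p_W$}\label{s2}

Fix a positive integer $m$ and $p\in(0,\infty)$. A \emph{matrix weight} is
a locally integrable function $W$ on $\Rn$ whose values are nonnegative
definite $m\times m$ matrices, invertible almost everywhere. Throughout,
$$V:=W^{1/p}.$$

\begin{definition}\label{d-weight}
For a cube $Q$ and $\lambda\ge1$, let
$$
[W]_{Q,\lambda}:=\exp\left(\fint_Q\log\left(\fint_{\lambda Q}
\|V(x)V^{-1}(y)\|^p\,dx\right)dy\right),
$$
understood as $\infty$ if the positive part of the logarithm is not
integrable. We say that $W\in A_{p,\infty}$ if $\sup_Q[W]_{Q,1}<\infty$.
We say that $W$ has \emph{upper dimension} $d$ if
$[W]_{Q,\lambda}\lesssim\lambda^d$ for all $Q$ and $\lambda\ge1$. The
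infimum of such $d\ge0$ is denoted by $d_W$.
\end{definition}

The number $d_W$ is called $d^{\rm upper}_{p,\infty}(W)$ in \cite{BCYY}.
It is finite for $W\in A_{p,\infty}$ \cite[Section 6]{BHYY}. For $p\le1$,
the condition $W\in A_p$ means that
$\fint_Q\|V(x)V^{-1}(y)\|^p\,dx\lesssim1$ for every $Q$ and almost every
$y\in Q$. It clearly implies $W\in A_{p,\infty}$ and $d_W=0$.

For $N\in\mathbb Z_+$ and $\phi$ in the Schwartz class $\cS$, let
$$
\|\phi\|_{\cS_N}:=\max_{|\alpha|\le N+1}\sup_{x\in\Rn}
(1+|x|)^{N+n+1}|\partial^\alpha\phi(x)|.
$$

\begin{definition}\label{d-max}
For $\vec f\in(\cS')^m$, $\psi\in\cS$, and $a,l>0$, the \emph{radial},
\emph{non-tangential}, and \emph{Peetre maximal functions} are
\begin{align*}
M_W(\vec f,\psi)(x)&:=\sup_{t>0}|V(x)\psi_t*\vec f(x)|,\\
(M_a^*)_W(\vec f,\psi)(x)&:=\sup_{t>0}\sup_{|y-x|<at}|V(x)\psi_t*\vec f(y)|,\\
(M_l^{**})_W(\vec f,\psi)(x)&:=\sup_{t>0}\sup_{y\in\Rn}
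|V(x)\psi_t*\vec f(y)|\Big(1+\frac{|x-y|}t\Big)^{-l}.
\end{align*}
Their suprema over all $\psi$ with $\|\psi\|_{\cS_N}\le1$ are the
\emph{grand maximal functions} $(M_N)_W(\vec f)$, $(M^*_{a,N})_W(\vec f)$,
and $(M^{**}_{l,N})_W(\vec f)$. The space $H^p_{W,N}$ consists of all
$\vec f\in(\cS')^m$ with
$\|\vec f\|_{H^p_{W,N}}:=\|(M^*_{1,N})_W(\vec f)\|_{L^p}<\infty$.
\end{definition}

Each of these is a lower semicontinuous function of the pair $(x,V(x))$,
and hence is measurable.

\begin{theorem}\label{main1}
Let $p\in(0,\infty)$, $W\in A_{p,\infty}$, $a>0$, and let $\psi\in\cS$ have
nonzero integral. Suppose that $l>0$ and $N\in\mathbb Z_+$ satisfy
$$\min\{l,N+1\}>\frac{n+d_W}p.$$
Then, for all $\vec f\in(\cS')^m$,
\begin{align*}
\|\vec f\|_{H^p_{W,N}}
&\sim\|M_W(\vec f,\psi)\|_{L^p}\sim\|(M^*_a)_W(\vec f,\psi)\|_{L^p}
\sim\|(M^{**}_l)_W(\vec f,\psi)\|_{L^p}\\
&\sim\|(M_N)_W(\vec f)\|_{L^p}\sim\|(M^*_{a,N})_W(\vec f)\|_{L^p}
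\sim\|(M^{**}_{l,N})_W(\vec f)\|_{L^p}.
\end{align*}
\end{theorem}

Thus $H^p_{W,N}$ is the same space for all such $N$. We fix one of them
and write $H^p_W$.

\begin{remark}
Theorem \ref{main1} contains \cite[Theorem 2.10]{BCYY}, which assumes
$l>(n+d^{\rm lower}_{p,\infty}(W)+d_W)/p$ and $N>l+d_W/p$. The lower
dimension $d^{\rm lower}_{p,\infty}(W)\ge0$ plays no role here.
\end{remark}

We collect what we need about the weight in Subsection \ref{s-weight},
prove the covering lemma in Subsection \ref{s-cover}, and deduce Theorem
\ref{main1} in Subsection \ref{s-max}.

\subsection{Reducing Operators}\label{s-weight}

For each cube $Q$ there is a positive definite matrix $A_Q$, called a
\emph{reducing operator}, such that
$|A_Q\vec v|^p\sim\fint_Q|V(x)\vec v|^p\,dx$ for all $\vec v\in\mathbb C^m$,
with constants depending only on $m$ and $p$; see
\cite[Proposition 1.2]{Go} and \cite[p.\,1237]{FR04}. Applying this to the
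columns of a matrix $B$ gives
\begin{equation}\label{red}
\|A_QB\|^p\sim\fint_Q\|V(x)B\|^p\,dx .
\end{equation}

\begin{lemma}\label{weight}
Let $W\in A_{p,\infty}$.
\begin{enumerate}
\item[\rm(i)] For each $\theta\in(0,1]$ there is a constant $C_\theta$ such
that, for any cube $Q$ and any measurable $G\ge0$, some $z\in\theta Q$
satisfies $\|A_QV^{-1}(z)\|\,G(z)\le C_\theta\langle G\rangle_Q$.
\item[\rm(ii)] If $L>n+d_W$, then, for any cube $Q$,
$$\int_{\Rn}\|V(x)A_Q^{-1}\|^p\Big(1+\frac{|x-c_Q|}{r_Q}\Big)^{-L}dx
\lesssim|Q|.$$
\item[\rm(iii)] There is $\Lambda>1$ such that, if $R_i$ are disjoint
subcubes of a cube $Q$ with $\|A_QA_{R_i}^{-1}\|>\Lambda$, then
$\sum_i|5R_i|\le|Q|/2$.
\item[\rm(iv)] There is $\kappa>0$ such that
$\int_{Q(0,\tau)}|V(x)\vec v|^p\,dx\gtrsim\tau^{\kappa p}|\vec v|^p$ for all
$\tau\ge1$ and $\vec v\in\mathbb C^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cube $R$, an invertible matrix $B$, and almost every $z$,
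$$\log\|BA_R^{-1}\|\le\log\|BV^{-1}(z)\|+\log_+\|V(z)A_R^{-1}\|.$$
The last term has bounded average over $R$, by \eqref{red} and
$\log_+s\le s^p/p$. Hence
\begin{equation}\label{log1}
\log\|BA_R^{-1}\|\le C+\fint_R\log\|BV^{-1}(z)\|\,dz .
\end{equation}
The same pointwise inequality with $B=A_R$ shows that the negative part of
$\log\|A_RV^{-1}\|$ has bounded average over $R$. By \eqref{red}, the
condition $W\in A_{p,\infty}$ says that $\fint_R\log\|A_RV^{-1}\|\le C$.
Therefore
\begin{equation}\label{log2}
\fint_R\log_+\|A_RV^{-1}(z)\|\,dz\le C .
\end{equation}

(i) By \eqref{log2} and Chebyshev's inequality, for $C'_\theta$ large, each
of the sets
$$\{z\in Q:\|A_QV^{-1}(z)\|>C'_\theta\},\qquad
\{z\in Q:G(z)>C'_\theta\langle G\rangle_Q\}$$
has measure at most $|\theta Q|/3$. Take $z\in\theta Q$ outside both, with
$V(z)$ invertible.

(ii) Choose an upper dimension $d<L-n$. By \eqref{red} and \eqref{log1},
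$\|A_{2^kQ}A_Q^{-1}\|^p\lesssim[W]_{Q,2^k}\lesssim2^{kd}$ for $k\ge0$. Thus
$\int_{2^kQ}\|VA_Q^{-1}\|^p\lesssim2^{k(n+d)}|Q|$. Multiply by $2^{-kL}$
and sum over $k$.

(iii) By \eqref{log1} and \eqref{log2},
$(\log\Lambda-C)\sum_i|R_i|\le\int_Q\log_+\|A_QV^{-1}\|\le C|Q|$. Take
$\Lambda$ large.

(iv) By \eqref{log2} and Chebyshev's inequality,
$\|A_{2Q}V^{-1}\|\lesssim1$ on at least half of $2Q\setminus Q$. So
$$\int_{2Q\setminus Q}|V\vec v|^p\gtrsim|Q|\,|A_{2Q}\vec v|^p
\gtrsim\int_Q|V\vec v|^p,$$
that is, $\int_{2Q}|V\vec v|^p\ge(1+c)\int_Q|V\vec v|^p$ for some $c>0$.
Iterate, starting from $Q(0,1)$.
\end{proof}

\subsection{The Covering Lemma}\label{s-cover}

We identify $(y,t)\in\Rp$ with the cube $R=Q(y,t)$. For any function
$\vec u:\Rp\to\mathbb C^m$ and $l>0$, let
$$
u^*(x):=\sup_{R\ni x}|A_R\vec u(R)|,\qquad
P_l\vec u(x):=\sup_{(y,t)\in\Rp}|V(x)\vec u(y,t)|
\Big(1+\frac{|x-y|}t\Big)^{-l}.
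$$
A \emph{band over a cube $Q$} is a set
$$T=\{(y,t)\in\Rp:h_1(y)<t\le h_2(y)\},$$
where $h_1,h_2\ge0$ are $1$-Lipschitz for the norm $|\cdot|_\infty$, such
that $Q(y,t)\subset Q$ whenever $(y,t)\in T$.

We use Vitali's lemma in the following form (see \cite[Theorem 1.2]{He}
and its proof). Any family of cubes of bounded size has a countable
disjoint subfamily $\{R_i\}$ such that each cube of the family lies in
some $5R_i$. We call $\{5R_i\}$ a \emph{Vitali cover} of the family.

\begin{lemma}\label{cover}
Let $W\in A_{p,\infty}$ and $u^*\in L^p$. Then there are countably many
cubes $Q_i$, numbers $\mu_i>0$, and pairwise disjoint bands $T_i$ over
$Q_i$ such that $\vec u=0$ outside $\bigcup_iT_i$,
$$|A_{Q_i}\vec u|\le\mu_i\ \text{ on }T_i,\qquad\text{and}\qquad
\sum_i\mu_i^p|Q_i|\lesssim\|u^*\|_{L^p}^p .$$
\end{lemma}

\begin{proof}
For each cube $Q$, fix a Vitali cover of
$\{R\subset Q:\|A_QA_R^{-1}\|>\Lambda\}$ and call its members the
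\emph{children} of $Q$. By Lemma \ref{weight}(iii), their total measure is
at most $|Q|/2$.

For $j\in\mathbb Z$, the cubes $R$ with $|A_R\vec u(R)|>2^j$ have union
$\{u^*>2^j\}$, which has finite measure. Let $\mathcal F_j$ consist of a
Vitali cover of these cubes together with all descendants of its members.
Then
\begin{equation}\label{pack}
\sum_{Q\in\mathcal F_j}|Q|\le2\cdot5^n|\{u^*>2^j\}|
\lesssim2^{-jp}\|u^*\|_{L^p}^p .
\end{equation}
The indices are the pairs $i=(j,Q)$ with $Q\in\mathcal F_j$. Put $Q_i:=Q$
and $\mu_i:=2^{j+1}\Lambda$. Since
$\sum_j2^{jp}|\{u^*>2^j\}|\sim\|u^*\|_{L^p}^p$, the first inequality in
\eqref{pack} gives the bound for $\sum_i\mu_i^p|Q_i|$.

Order the indices by increasing $j$ and, for equal $j$, by decreasing
$|Q|$, breaking ties arbitrarily. By \eqref{pack}, the cubes which come
after a given index have finite total measure, so only finitely many of
them exceed any given size. Hence a cube $R$ which lies in some $Q_i$ lies
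in a last one. Define
$$T_i:=\{R:\ i\text{ is the last index with }R\subset Q_i\}.$$
These sets are disjoint, and they cover $\{\vec u\ne0\}$.

Let $R\in T_i$ with $i=(j,Q)$. Since $R$ lies in no cube of
$\mathcal F_{j+1}$, we have $|A_R\vec u(R)|\le2^{j+1}$. Since $R$ lies in
no child of $Q$, we have $\|A_QA_R^{-1}\|\le\Lambda$. Thus
$|A_Q\vec u(R)|\le\mu_i$.

Finally, $Q(y,t)\subset Q_i$ if and only if
$t\le k_i(y):=(r_{Q_i}-|y-c_{Q_i}|_\infty)_+$. Let $k_i^-$ be the supremum
of $k_{i'}$ over all $i'$ after $i$, or $0$ if there is none. It is
$1$-Lipschitz, and by the finiteness noted above the supremum is attained
wherever it is positive. So $T_i=\{(y,t):k_i^-(y)<t\le k_i(y)\}$ is a band
over $Q_i$.
\end{proof}

\begin{corollary}\label{peetre}
Let $W\in A_{p,\infty}$ and $l>(n+d_W)/p$. Then
$\|P_l\vec u\|_{L^p}\sim\|u^*\|_{L^p}$ for all $\vec u:\Rp\to\mathbb C^m$.
\end{corollary}

\begin{proof}
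For $z\in R$ we have
$|A_R\vec u(R)|\lesssim\|A_RV^{-1}(z)\|P_l\vec u(z)$. So Lemma
\ref{weight}(i) gives $u^*\lesssim\Mp(P_l\vec u)$, which proves one
inequality. For the other, let $u^*\in L^p$ and apply Lemma \ref{cover}.
If $(y,t)\in T_i$, then $Q(y,t)\subset Q_i$, and so
$1+|x-c_{Q_i}|/r_{Q_i}\lesssim1+|x-y|/t$ for all $x$. Bounding a supremum
by a sum, we get
$$
[P_l\vec u(x)]^p\lesssim\sum_i\mu_i^p\|V(x)A_{Q_i}^{-1}\|^p
\Big(1+\frac{|x-c_{Q_i}|}{r_{Q_i}}\Big)^{-lp}.
$$
By Lemma \ref{weight}(ii), the integral of the right side is
$\lesssim\sum_i\mu_i^p|Q_i|\lesssim\|u^*\|_{L^p}^p$.
\end{proof}

\subsection{From the Radial to the Grand Maximal Function}\label{s-max}

We first record a consequence of Taylor's formula. If $\phi,\zeta\in\cS$,
the moments of $\zeta$ of order at most $N$ vanish, $t\in(0,1]$, and
$L\ge0$, then
\begin{equation}\label{taylor}
|\phi*\zeta_t(w)|\le C_{\zeta,N,L}\,t^{N+1}(1+|w|)^{-L}
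\max_{|\alpha|=N+1}\sup_{x\in\Rn}(1+|x|)^L|\partial^\alpha\phi(x)|.
\end{equation}
Indeed, in $\int\phi(w-tx)\zeta(x)\,dx$, subtract the Taylor polynomial of
$\phi$ at $w$ of degree $N$, and use $1+|w|\le(1+|w-\sigma x|)(1+|x|)$ for
$\sigma\in[0,1]$.

To make an absorption argument legitimate, we use the damping factor
$$
\omega:=(1+\delta\rho)^{-K},\qquad
\rho(y,t):=\frac{1+t+|y|}{\min\{1,t\}},
$$
where $K\ge0$ and $\delta\in(0,1]$. Note that $\omega\le1$, and that
$\omega\equiv1$ if $K=0$.

\begin{lemma}\label{change}
Let $\psi\in\cS$ have nonzero integral, $\vec f\in(\cS')^m$, and
$\vec u(y,t):=\psi_t*\vec f(y)$. If $l>0$ and $N+1>l+K$, then, for all
$\phi\in\cS$, $x\in\Rn$, and $(y,t)\in\Rp$,
$$
\omega(y,t)|V(x)\phi_t*\vec f(y)|\le C\|\phi\|_{\cS_N}
\Big(1+\frac{|x-y|}t\Big)^lP_l(\omega\vec u)(x),
$$
where $C$ depends only on $n$, $\psi$, $l$, $K$, and $N$.
\end{lemma}

\begin{proof}
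Choose $\chi\in\cS$ of integral $1$ such that $\widehat\chi$ is constant
near $0$ and is supported in a closed ball about $0$ on which
$\widehat\psi$ has no zero. Dividing Fourier transforms, we find
$\xi,\zeta\in\cS$ with $\xi*\psi=\chi$ and $\zeta*\psi=\chi-\chi_2$, where
$\widehat\zeta=0$ near $0$. Put $\phi^{(0)}:=\phi*\xi$ and
$\phi^{(k)}:=\phi*\zeta_{2^{-k}}$ for $k\ge1$. Then
$\sum_{k=0}^J\phi^{(k)}*\psi_{2^{-k}}=\phi*\chi_{2^{-J}}$, which tends to
$\phi$ in $\cS$. Hence
$$\phi_t*\vec f(y)=\sum_{k\ge0}\int_{\Rn}\phi^{(k)}(w)\,
\vec u(y-tw,2^{-k}t)\,dw .$$
By \eqref{taylor} for $k\ge1$, and directly for $k=0$,
$$|\phi^{(k)}(w)|\lesssim\|\phi\|_{\cS_N}2^{-k(N+1)}(1+|w|)^{-N-n-1}.$$
Replacing $(y,t)$ by $(y-tw,2^{-k}t)$ increases each of $\rho(y,t)$ and
$1+|x-y|/t$ by a factor of at most $2^k(1+|w|)$. So
$$
\omega(y,t)|V(x)\vec u(y-tw,2^{-k}t)|\le[2^k(1+|w|)]^{l+K}
\Big(1+\frac{|x-y|}t\Big)^lP_l(\omega\vec u)(x).
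$$
The resulting sum and integral converge because $N+1>l+K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Decreasing $l$ only increases the Peetre maximal functions, so we may
assume that $(n+d_W)/p<l<N+1$. Let $\vec u(y,t):=\psi_t*\vec f(y)$ and
$F:=M_W(\vec f,\psi)$. All the maximal functions in the theorem lie
pointwise between constant multiples of $F$ and of
$(M^{**}_{l,N})_W(\vec f)$. By Lemma \ref{change} with $K=0$, the latter
is $\lesssim P_l\vec u$. It therefore suffices to show that
$\|P_l\vec u\|_{L^p}\lesssim\|F\|_{L^p}$ when $F\in L^p$.

\emph{Step 1.} Let $P:=P_l(\omega\vec u)$. We claim that
\begin{equation}\label{absorb}
P\in L^p\quad\Longrightarrow\quad\|P\|_{L^p}\le C(K)\|F\|_{L^p},
\end{equation}
with $C(K)$ independent of $\delta$ and $\vec f$. Let $\theta\in(0,1]$ and
$R=Q(y,t)$. By Lemma \ref{weight}(i), there are $z\in\theta R$ and
$x\in R$ with
$$\|A_RV^{-1}(z)\|F(z)\le C_\theta\langle F\rangle_R,\qquad
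\|A_RV^{-1}(x)\|P(x)\le C_1\langle P\rangle_R .$$
Write $\vec u(y,t)=\vec u(z,t)+\phi_t*\vec f(y)$, where
$\phi:=\psi-\psi(\cdot+\frac{z-y}t)$. By the mean value theorem, each
Schwartz seminorm of $\phi$ is $O(\theta)$. So Lemma \ref{change}, with
$\lceil l+K\rceil$ in place of $N$, gives
$\omega(y,t)|V(x)\phi_t*\vec f(y)|\le C'(K)\theta P(x)$. Also
$|V(z)\vec u(z,t)|\le F(z)$. Thus
$$
|A_R(\omega\vec u)(R)|\le C_\theta\langle F\rangle_R
+C_1C'(K)\theta\langle P\rangle_R .
$$
Take the supremum over the cubes $R$ containing a given point. Corollary
\ref{peetre}, applied to $\omega\vec u$, and the boundedness of $\Mp$ give
$$\|P\|_{L^p}\le CC_\theta\|F\|_{L^p}+CC'(K)\theta\|P\|_{L^p},$$
with $C$ independent of $\theta$. Choosing $\theta$ small proves
\eqref{absorb}.

\emph{Step 2.} Observe that
\begin{equation}\label{elem}
1+|x|\le(1+t+|y|)\Big(1+\frac{|x-y|}t\Big)
\le\rho(y,t)\Big(1+\frac{|x-y|}t\Big).
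\end{equation}
Since $\vec f$ is tempered, there are $k\in\mathbb Z_+$ and constants
$C_f,C_f'$, depending on $\vec f$, such that, by \eqref{elem},
$$|\vec u(y,t)|\le C_f\max_{|\alpha|\le k}\sup_{x\in\Rn}(1+|x|)^k
|\partial^\alpha\psi_t(y-x)|\le C_f'\,\rho(y,t)^{n+k}.$$
Take $K:=n+k+l$. Then $\omega|\vec u|\le C_f'\delta^{-K}\rho^{-l}$, and
\eqref{elem} gives
$$P_l(\omega\vec u)(x)\le C_f'\delta^{-K}\|V(x)\|(1+|x|)^{-l}.$$
The right side is in $L^p$, by Lemma \ref{weight}(ii) with $Q=Q(0,1)$. So
\eqref{absorb} applies for every $\delta$. As $\delta\downarrow0$, we have
$P_l(\omega\vec u)\uparrow P_l\vec u$, and hence $P_l\vec u\in L^p$. Now
\eqref{absorb} applies with $K=0$. It gives the required bound, with a
constant independent of $\vec f$.
\end{proof}

\begin{remark}\label{rA}
Let $A_t(x):=A_Q$, where $Q$ is the interior of the cell $t(k+[0,1)^n)$,
$k\in\mathbb Z^n$, containing $x$. Replacing $V(x)$ by $A_t(x)$ in
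Definition \ref{d-max} gives six further maximal functions. Their $L^p$
quasi-norms are also equivalent to $\|\vec f\|_{H^p_W}$, as in
\cite[Theorem 2.28]{BCYY}. Indeed, Lemma \ref{weight}(i), applied to this
$Q$, bounds all six by a multiple of $\Mp[(M^{**}_{l,N})_W(\vec f)]$.
Conversely, all six dominate a multiple of the radial one,
$F(z):=\sup_t|A_t(z)\vec u(z,t)|$. If $z\in R=Q(y,t)$, then
$\|A_RA_t(z)^{-1}\|\lesssim1$ by \eqref{red} and Lemma \ref{weight}(ii), so
$|A_R\vec u(z,t)|\lesssim F(z)$. The proof above therefore works for this
$F$, on choosing $z\in\theta R$ with $F(z)\le C_\theta\langle F\rangle_R$
in Step 1.
\end{remark}

\section{Atomic Characterization}\label{s3}

We use the atoms of \cite[Definition 3.1]{BCYY}.

\begin{definition}
Let $q\in[1,\infty]$ and $s\in\mathbb Z_+$. A measurable function $\vec a$
is a \emph{$(p,q,s)_W$-atom} if it vanishes outside a cube $Q$, satisfies
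$\int x^\gamma\vec a(x)\,dx=0$ for $|\gamma|\le s$, and
$$\left\|\Big(\int_Q|V(y)\vec a(\cdot)|^p\,dy\Big)^{1/p}\right\|_{L^q(Q)}
\le|Q|^{1/q}.$$
\end{definition}

Up to a constant factor, the last condition says that
$\|A_Q\vec a\|_{L^q}\le|Q|^{1/q-1/p}$. Let
$$
r_W:=\sup\Big\{r\ge1:\ \sup_Q\fint_Q\|V(x)A_Q^{-1}\|^{rp}\,dx<\infty\Big\},
$$
and let $r_W'$ be the conjugate exponent. It is known that $r_W>1$ for
$W\in A_{p,\infty}$ \cite[Section 5]{BHYY}, so finite values of $q$ do
occur below.

\begin{theorem}\label{main2}
Let $p\in(0,1]$, $W\in A_{p,\infty}$, and let
$s\ge\lfloor n(\frac1p-1)+\frac{d_W}p\rfloor$ be an integer.
\begin{enumerate}
\item[\rm(i)] Let $q\in(\max\{1,pr_W'\},\infty]$. If $\vec a_i$ are
$(p,q,s)_W$-atoms and $\{\lambda_i\}\in\ell^p$, then
$\vec f:=\sum_i\lambda_i\vec a_i$ converges unconditionally in $(\cS')^m$
and in $H^p_W$, and
$\|\vec f\|_{H^p_W}\lesssim\|\{\lambda_i\}\|_{\ell^p}$.
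\item[\rm(ii)] Every $\vec f\in H^p_W$ can be written as
$\sum_i\lambda_i\vec a_i$, in $(\cS')^m$ and in $H^p_W$, with
$(p,\infty,s)_W$-atoms $\vec a_i$ and
$\|\{\lambda_i\}\|_{\ell^p}\lesssim\|\vec f\|_{H^p_W}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main2} contains \cite[Theorem 3.5]{BCYY}, where the
inequality for $s$ is strict and (ii) is proved for $W\in A_p$, in which
case $d_W=0$. The extension of (ii) to $A_{p,\infty}$ is due to
\cite{CYYZ}.
\end{remark}

The atoms will come from the following identity. Choose
$\varphi\in C_c^\infty(Q(0,\frac12))$ with $\int\varphi=1$ and
$\int x^\gamma\varphi=0$ for $1\le|\gamma|\le s$; a bump function times a
suitable polynomial will do. Let $\eta:=2\operatorname{div}(x\varphi)$.
Then $\int x^\gamma\eta=-2|\gamma|\int x^\gamma\varphi=0$ for
$|\gamma|\le s$, and $-t\partial_t(\varphi_t*\varphi_t)=\eta_t*\varphi_t$.
So, for $\vec f\in(\cS')^m$, $\vec u(y,t):=\varphi_t*\vec f(y)$, and
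$0<t_1\le t_2<\infty$,
\begin{equation}\label{cald}
\int_{t_1}^{t_2}\!\!\int_{\Rn}\eta_t(x-y)\vec u(y,t)\,\frac{dy\,dt}t
=[\varphi_{t_1}*\vec u(\cdot,t_1)](x)-[\varphi_{t_2}*\vec u(\cdot,t_2)](x).
\end{equation}

\begin{lemma}\label{band}
Let $\vec u$ be as above, let $T$ be a band over $Q$, and suppose that
$|A_Q\vec u|\le\mu$ on $T$. Then, for each $\varepsilon>0$, the function
$$\vec b_\varepsilon(x):=\iint_{T\cap\{t>\varepsilon\}}
\eta_t(x-y)\vec u(y,t)\,\frac{dy\,dt}t$$
vanishes outside $Q$, has vanishing moments up to order $s$, and satisfies
$|A_Q\vec b_\varepsilon|\le C\mu$, where $C$ depends only on $\varphi$.
\end{lemma}

\begin{proof}
The domain of integration is relatively compact in $\Rp$, so the first
two assertions follow from the corresponding properties of $\eta$.
Replacing $h_1$ by $\max\{h_1,\varepsilon\}$, we may assume that this
domain is $T=\{h_1(y)<t\le h_2(y)\}$ itself.

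Fix $x$. Only points $y\in Q(x,t/2)$ contribute, and for them
$|h_k(y)-h_k(x)|<t/2$, $k=1,2$. There are three cases.
\begin{itemize}
\item If $t\le\frac23h_1(x)$ or $t\ge2h_2(x)$, then no such $(y,t)$ lies in
$T$. These $t$ contribute nothing.
\item If $2h_1(x)\le t\le\frac23h_2(x)$, then every such $(y,t)$ lies in
$T$. These $t$ form an interval $[t_1,t_2]$, possibly empty, and contribute
the right side of \eqref{cald}. That expression involves $\vec u$ only at
points of $T$, so its image under $A_Q$ has norm at most
$2\|\varphi\|_{L^1}\mu$.
\item Every other $t$ lies in $(\frac23h_k(x),2h_k(x))$ for $k=1$ or $2$.
These $t$ have $\frac{dt}t$-measure at most $2\log3$, so they contribute at
most $2\log3\,\|\eta\|_{L^1}\mu$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) This is the usual argument. Fix $\psi\in C_c^\infty(Q(0,1))$ with
nonzero integral. Let $\vec a$ be an atom with cube $Q$, and put
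$G:=\sup_t|\psi_t*(A_Q\vec a)|$, so that
$M_W(\vec a,\psi)\le\|VA_Q^{-1}\|G$. Since $q>1$, the Hardy--Littlewood
theorem gives $\|G\|_{L^q}\lesssim|Q|^{1/q-1/p}$. The exponent $r:=(q/p)'$
satisfies $r=1$ or $r<r_W$, and $\|A_{2Q}A_Q^{-1}\|\lesssim1$ by Lemma
\ref{weight}(ii). So H\"older's inequality gives
$$\int_{2Q}[M_W(\vec a,\psi)]^p\lesssim
\Big(\int_{2Q}\|VA_{2Q}^{-1}\|^{rp}\Big)^{1/r}\|G\|_{L^q}^p\lesssim1 .$$
If $x\notin2Q$, then $\psi_t*\vec a(x)=0$ unless $t\gtrsim|x-c_Q|$.
Subtracting from $\psi_t(x-\cdot)$ its Taylor polynomial of degree $s$ at
$c_Q$, we get
$$G(x)\lesssim\frac{r_Q^{s+1}\|A_Q\vec a\|_{L^1}}{|x-c_Q|^{n+s+1}}
\lesssim|Q|^{-1/p}\Big(1+\frac{|x-c_Q|}{r_Q}\Big)^{-n-s-1}.$$
The assumption on $s$ means that $(n+s+1)p>n+d_W$. So Lemma
\ref{weight}(ii) bounds the integral outside $2Q$, and
$\|M_W(\vec a,\psi)\|_{L^p}\lesssim1$.

For $g\in\cS$ and $x\in Q(0,1)$, we have
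$|V(x)\langle\vec a,g\rangle|\le\|g\|_{\cS_N}(M^*_{\sqrt n,N})_W(\vec a)(x)$.
Lemma \ref{weight}(iv) with $\tau=1$ and Theorem \ref{main1} then give
$|\langle\vec a,g\rangle|\lesssim\|g\|_{\cS_N}$. Since
$\ell^p\subset\ell^1$, the series $\sum_{i\in J}\lambda_i\vec a_i$ converges
unconditionally in $(\cS')^m$ for any set $J$ of indices. As $p\le1$,
$$\Big\|M_W\Big(\sum_{i\in J}\lambda_i\vec a_i,\psi\Big)\Big\|_{L^p}^p
\le\sum_{i\in J}|\lambda_i|^p\|M_W(\vec a_i,\psi)\|_{L^p}^p
\lesssim\sum_{i\in J}|\lambda_i|^p .$$
By Theorem \ref{main1}, this gives the norm bound and, when applied to the
tails of the series, its convergence in $H^p_W$.

(ii) Fix $l>(n+d_W)/p$. Increasing $s$ only strengthens the assertion, so
we may assume that $s\ge l$. Let $\vec u(y,t):=\varphi_t*\vec f(y)$. By
Corollary \ref{peetre} and Theorem \ref{main1},
$$\|u^*\|_{L^p}\sim\|P_l\vec u\|_{L^p}\sim\|\vec f\|_{H^p_W}.$$
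Let $Q_i$, $\mu_i$, and $T_i$ be given by Lemma \ref{cover}.

Fix $g\in\cS$ and put $\Gamma(y,t):=\int\eta_t(x-y)g(x)\,dx$. We claim that
\begin{equation}\label{repr}
\langle\vec f,g\rangle=\iint_{\Rp}\vec u\,\Gamma\,\frac{dy\,dt}t,
\end{equation}
the integral being absolutely convergent. Let $\tau:=\max\{1,t\}$. For
$x\in Q(0,\tau)$,
$$|V(x)\vec u(y,t)|\lesssim\Big(\frac{\tau+|y|}t\Big)^lP_l\vec u(x).$$
Integrating the $p$th power over $Q(0,\tau)$ and using Lemma
\ref{weight}(iv), we obtain
$$|\vec u(y,t)|\lesssim\tau^{-\kappa}\Big(\frac\tau t\Big)^l
\Big(1+\frac{|y|}\tau\Big)^l\|\vec f\|_{H^p_W}.$$
On the other hand,
$$|\Gamma(y,t)|\le C_g\Big(\frac t\tau\Big)^{s+1}\tau^{-n}
\Big(1+\frac{|y|}\tau\Big)^{-l-n-1}.$$
For $t\le1$ this is \eqref{taylor}. For $t\ge1$ it follows from
$1+|y|/t\le(1+|x-y|/t)(1+|x|)$ and uses no cancellation. Hence
$\int|\vec u\,\Gamma|\,dy$ is $O(t^{s+1-l})$ for $t\le1$ and
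$O(t^{-\kappa})$ for $t\ge1$, which proves absolute convergence. The bound
for $t\ge1$ also holds with $\varphi$ in place of $\eta$, so
$\langle\varphi_t*\varphi_t*\vec f,g\rangle\to0$ as $t\to\infty$. Since
$\varphi_t*\varphi_t*\vec f\to\vec f$ as $t\to0$, pairing \eqref{cald} with
$g$ yields \eqref{repr}.

For each $i$, the functions $\vec b_\varepsilon$ which Lemma \ref{band}
associates with $T_i$ are bounded in $L^\infty$. Let $\vec b_i$ be a
weak-$*$ limit of them along a sequence $\varepsilon\to0$. Then $\vec b_i$
vanishes outside $Q_i$, has vanishing moments up to order $s$, and
satisfies $\|A_{Q_i}\vec b_i\|_{L^\infty}\lesssim\mu_i$. By Fubini's
theorem and dominated convergence,
$$\langle\vec b_i,g\rangle=\iint_{T_i}\vec u\,\Gamma\,\frac{dy\,dt}t
\qquad\text{for all }g\in\cS .$$
The sets $T_i$ are disjoint and cover $\{\vec u\ne0\}$, so \eqref{repr}
gives $\vec f=\sum_i\vec b_i$ in $(\cS')^m$. Put
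$\lambda_i:=C\mu_i|Q_i|^{1/p}$ and $\vec a_i:=\vec b_i/\lambda_i$. For a
large enough constant $C$, each $\vec a_i$ is a $(p,\infty,s)_W$-atom, and
$$\sum_i\lambda_i^p\sim\sum_i\mu_i^p|Q_i|\lesssim\|u^*\|_{L^p}^p
\sim\|\vec f\|_{H^p_W}^p .$$
By (i), the series also converges to $\vec f$ in $H^p_W$.
\end{proof}

\end{document}
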